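\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of polynomial bounds for monochromatic tight cycle partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n^{(k)}$ denote the $n$-vertex complete $k$-graph, where $k\ge 3$. Bandyopadhyay and Lo proved that, for large $n$, every $r$-edge-coloured $K_n^{(k)}$ has a vertex partition into at most $(2r)^{2^{k+4}}+2^{k+8}r\log(2r)$ monochromatic tight cycles. Their proof is long and relies on hypergraph regularity. We give a short elementary proof, which also lowers the bound to $(2r)^{4k^3}$.
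\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} is a hypergraph in which every edge has $k$ vertices, and $K_n^{(k)}$ is the complete $k$-graph of order $n$. It is \emph{$r$-edge-coloured} if each edge is given one of $r$ colours, and a subgraph is \emph{monochromatic} if it uses only one of them. How many monochromatic cycles are needed to partition the vertex set?

For graphs and two colours, Lehel conjectured that one cycle of each colour is enough, provided that the empty set, a vertex and an edge all count as cycles. After proofs for large $n$ by \L uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, the full conjecture was settled by Bessy and Thomass\'e~\cite{BT}.

For $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} gave the upper bound $O(r^2\log r)$, which Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} reduced to $O(r\log r)$ for large $n$. In the other direction, Pokrovskiy~\cite{Pok} showed that $r$ cycles need not suffice when $r\ge3$, and Li and Wang~\cite{LW} recently found colourings that need $(1-o(1))r\log\log r$ cycles.

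For hypergraphs, the question was first studied for loose cycles~\cite{GS,Sar}; see also the survey~\cite{Gya}. Our subject is the \emph{tight cycle}, a cyclic sequence of more than $k$ distinct vertices in which any $k$ consecutive vertices form an edge. A single vertex is regarded as a degenerate monochromatic tight cycle. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} confirmed a conjecture of Gy\'arf\'as by bounding the number of tight cycles needed in terms of $r$ and $k$ alone. Bandyopadhyay and Lo~\cite{BL} then showed that, for $k\ge3$ and large $n$, this number is at most
\begin{equation}\label{eq:BL}
(2r)^{2^{k+4}}+2^{k+8}r\log(2r).
\end{equation}
Their proof combines regular slices~\cite{ABCM}, Ramsey numbers of bounded-degree hypergraphs~\cite{CFS}, half-dense matchings in tight components and a structural analysis of rainbow paths in multigraphs. We avoid all of these and prove the following.

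\begin{theorem}\label{thm:main}
Let $r\in\N$ and $k\ge3$, and let $n$ be sufficiently large in terms of $r$ and $k$. Then the vertex set of every $r$-edge-coloured $K_n^{(k)}$ can be partitioned into at most $(2r)^{4k^3}$ monochromatic tight cycles.
\end{theorem}

We have $4k^3\le 2^{k+4}$ for $k\in\{3,4\}$, and hence for all $k\ge3$ because $(5/4)^3<2$. So Theorem~\ref{thm:main} implies the bound~\eqref{eq:BL}. The only results that we quote are two classical theorems, due to Erd\H{o}s and to P\'osa, which are stated in Section~\ref{sec:notation}.

Like~\cite{BL,BCFPS}, we follow the absorption scheme of Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP}. Its main ingredient is a lemma that covers a small set $Z$ with few cycles, borrowing vertices from a large set $X$. The outline of our proof of this lemma is taken from~\cite{BCFPS}, which in turn builds on~\cite{EGP}: split $Z$ into groups with dense common links, and arrange the groups into cycles using P\'osa's theorem. Two changes make the whole argument short.

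First, the groups are joined in~\cite{BCFPS} by a connecting lemma that rests on hypergraph regularity. We observe that each group needs just \emph{one} short path that can be closed into a cycle in many ways, and that Erd\H{o}s's theorem supplies such a path. Second, we absorb $k$-sets rather than single vertices. The covering lemma then produces its own absorber, and a product colouring ensures that only whole $k$-sets are borrowed from it. In this way one lemma builds the absorber, covers most vertices and absorbs the leftover.

Several of the devices involved have appeared before. Retracing a tight walk in order to close a cycle is used by Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}. Blow-ups replace regularity in the work of Lang~\cite{Lang} and of Lang and Sanhueza-Matamala~\cite{LS}. Removable $k$-sets inside complete partite hypergraphs are part of the absorbers of Polcyn, Reiher, R\"odl and Sch\"ulke~\cite{PRRS}, and product colourings are standard in Ramsey theory.

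The paper proceeds by two reductions. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from the covering lemma, Lemma~\ref{lem:cover}. Section~\ref{sec:notation} collects notation and the two quoted theorems. In Section~\ref{sec:reduction} we reduce Lemma~\ref{lem:cover} to a statement about uncoloured dense hypergraphs, Lemma~\ref{lem:close}, which is proved in Section~\ref{sec:close}. Section~\ref{sec:remarks} contains an open question.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. The notation $1/n\ll a,b$ means that $n$ is sufficiently large in terms of $a$ and $b$.

A \emph{cycle system} is a set $\cC$ of vertex-disjoint monochromatic tight cycles, and $V(\cC)$ is the set of vertices that they cover. A family $M$ of disjoint $k$-subsets of $V(\cC)$ is \emph{removable} if, for every $M'\subseteq M$, the set $V(\cC)\setminus\bigcup M'$ can be partitioned into at most $|\cC|$ monochromatic tight cycles.

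The following covering lemma is proved in Sections~\ref{sec:reduction} and~\ref{sec:close}.

\begin{lemma}\label{lem:cover}
Let $k\ge3$, $q\in\N$ and $t(q)=(4q)^{4k^2-5k}$. Let $X$ and $Z$ be disjoint vertex sets in a $q$-edge-coloured complete $k$-graph, where $1/|X|\ll 1/q,1/k$ and $|X|\ge t(q)^2|Z|$. Then there is a cycle system $\cC$ with $|\cC|\le t(q)$ and $Z\subseteq V(\cC)\subseteq X\cup Z$. Moreover, $\cC$ has a removable family of size at least $|Z|/(2k-1)-q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One cycle suffices when $r=1$, so let $r\ge2$. Put $t=t(r)$ and $T=t(r^k)$.

\medskip
\noindent\textbf{Step 1:} Covering most vertices.

We remove cycle systems in rounds. Let $W$ be the set of vertices not yet covered, and stop as soon as $|W|\le n/(2tT)^2$. Otherwise, choose $Z\subseteq W$ of size $\lceil |W|/(2t^2)\rceil$ and apply Lemma~\ref{lem:cover} with $q=r$ and $X=W\setminus Z$. Its hypotheses hold because $n$, and hence $|W|$, is large.

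Each round uses at most $t$ cycles and multiplies $|W|$ by at most $e^{-1/(2t^2)}$. So there are at most $\lceil 4t^2\log(2tT)\rceil$ rounds. Since $T\le t^k$, we have
\[
\log(2tT)\le (k+2)\log t\le 5k^3\log(4r)\le 10k^3r,
\]
and thus we have used at most $40k^3rt^3$ cycles. The cycle system $\cC_1$ found in the first round has a removable family $M$ with
\[
|M|\ge\frac{n}{(4k-2)t^2}-r\ge\frac{n}{4kt^2}.
\]

\noindent\textbf{Step 2:} Absorbing the leftover.

Split the final set $W$ into a family $F$ of disjoint $k$-sets and fewer than $k$ single vertices. We take the latter as degenerate cycles. Note that $T^2|F|\le n/(4kt^2)\le|M|$.

Order each $k$-set $u\in M\cup F$ arbitrarily as $u(1),\dots,u(k)$. Consider the complete $k$-graph whose \emph{vertices} are the members of $M\cup F$. Give its edge $\{u_1,\dots,u_k\}$ the colour $(c_1,\dots,c_k)$, where $c_i$ is the original colour of $\{u_1(i),\dots,u_k(i)\}$. This is an $r^k$-edge-colouring. A monochromatic tight cycle $u_1\cdots u_\ell$ in it, degenerate or not, yields $k$ monochromatic tight cycles
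\[
u_1(i)u_2(i)\cdots u_\ell(i),\qquad i\in[k],
\]
in the original colouring, and these partition $u_1\cup\dots\cup u_\ell$.

Apply Lemma~\ref{lem:cover} to the new colouring with $q=r^k$, $X=M$ and $Z=F$. For some $M'\subseteq M$, we obtain a partition of $\bigcup(F\cup M')$ into at most $kT$ monochromatic tight cycles of the original colouring. As $M$ is removable, we may replace $\cC_1$ by at most $|\cC_1|$ monochromatic tight cycles that partition $V(\cC_1)\setminus\bigcup M'$. Now every vertex lies in exactly one cycle.

\medskip
\noindent\textbf{Step 3:} Counting the cycles.

Let $a=4k^2-5k$. From $4r\le(2r)^{3/2}$ and $4r^k\le(2r)^k$ we get $t^3\le(2r)^{9a/2}$ and $T\le(2r)^{ka}$. Both exponents are at most $4k^3-4k$ for $k\ge3$. Since $41k^3\le 2^{4k}$, the number of cycles is at most
\[
40k^3rt^3+kT+k\le 41k^3r\,(2r)^{4k^3-4k}\le(2r)^{4k^3}.\qedhere
\]
\end{proof}

\section{Notation}\label{sec:notation}

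Tuples are ordered, and $V^h$ is the set of all $h$-tuples of elements of $V$. Juxtaposition denotes concatenation of sequences. Two sequences are \emph{disjoint} if they share no vertex, and otherwise they \emph{meet}. A \emph{tight path} in an $h$-graph is a sequence of at least $h$ distinct vertices in which any $h$ consecutive vertices form an edge. Paths are always counted as sequences. When we say that a sequence is a tight cycle, we read it cyclically. We write $e(L)$ for the number of edges of a hypergraph $L$, and $\alpha(G)$ for the independence number of a graph $G$.

We use Erd\H{o}s's theorem that dense hypergraphs contain complete partite subgraphs. The form below is obtained by viewing $A$ as an $m$-partite $m$-graph on $m$ disjoint copies of $V$.

\begin{theorem}[Erd\H{o}s~\cite{Erd}]\label{thm:erdos}
Let $1/N\ll\gamma,1/m,1/\ell$. If $|V|=N$ and $A\subseteq V^m$ satisfies $|A|\ge\gamma N^m$, then $V_1\times\dots\times V_m\subseteq A$ for some sets $V_1,\dots,V_m\subseteq V$ of size $\ell$.
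\end{theorem}

\begin{theorem}[P\'osa~\cite{Posa}]\label{thm:posa}
The vertex set of every graph $G$ can be partitioned into at most $\alpha(G)$ cycles, where single vertices and edges count as cycles.
\end{theorem}

\section{The reduction of Lemma~\ref{lem:cover}}\label{sec:reduction}

The next lemma finds, in any dense hypergraph, a short path that has a spare segment and can be closed in many ways. We will apply it to the common link of $2k-1$ vertices of $Z$.

\begin{lemma}\label{lem:close}
Let $h\ge2$ and $1/N\ll\beta,1/h$. Let $L$ be an $h$-graph on $N$ vertices with $e(L)\ge4h\beta\binom Nh$. Then there are $h$-tuples $a_1,\dots,a_{2h}$ of vertices such that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:paths} both $a_1a_2a_3\cdots a_{2h}$ and $a_1a_3\cdots a_{2h}$ (with only $a_2$ omitted) are tight paths in $L$;
\item\label{it:close} $a_1a_2\cdots a_{2h}b$ is a tight cycle in $L$ for at least $\beta^{2h-1}N^h$ tuples $b\in V(L)^h$.
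\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover} assuming Lemma~\ref{lem:close}]
Set
\[
h=k-1,\qquad s=2h+1=2k-1,\qquad \beta=(4q)^{-2k}\qquad\text{and}\qquad\delta=\beta^{2h-1}.
\]
Then $t(q)=(4q)^k/\delta\ge3h/\delta$. Hence the number of tuples in $X^h$ that meet a given set of at most $h|Z|$ vertices is at most
\begin{equation}\label{eq:avoid}
h^2|Z||X|^{h-1}\le\frac{h^2}{t(q)^2}|X|^h<\frac{\delta^2}{8}|X|^h.
\end{equation}
For a monochromatic tight path $P$, let $\Gamma(P)$ be the set of all $b\in X^h$ such that $Pb$ is a monochromatic tight cycle.

\medskip
\noindent\textbf{Step 1:} Covering $Z$ with short paths.

Let $\cP$ be a maximal family of disjoint monochromatic tight paths $P$ such that
\begin{enumerate}[label={\rm(\textbf{P\arabic*})}]
\item\label{P1} $P$ consists of $s$ vertices of $Z$ and $2h^2$ vertices of $X$;
\item\label{P2} $|\Gamma(P)|\ge\delta|X|^h/2$;
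\item\label{P3} there is a set $R(P)$ of $k$ vertices of $P$, none among the first $h$ or the last $h$, whose deletion from the sequence $P$ leaves a tight path of the same colour.
\end{enumerate}
We claim that $\cP$ covers all but fewer than $qs$ vertices of $Z$. Suppose instead that $Z'\subseteq Z$ is a set of $qs$ uncovered vertices, and let $Y$ be the set of uncovered vertices of $X$. By~\ref{P1} we have $|X\setminus Y|\le h|Z|$, so $|Y|^h\ge|X|^h/2$ by~\eqref{eq:avoid}.

For each $h$-set $S\subseteq Y$, there are a colour $c$ and an $s$-set $B\subseteq Z'$ such that $S\cup\{z\}$ has colour $c$ for all $z\in B$. As $h\le(4/3)^s$, the number of possible pairs $(c,B)$ is
\[
q\binom{qs}{s}\le q(3q)^s\le\frac{(4q)^{2k}}{4h}=\frac1{4h\beta}.
\]
So there is a pair $(c,B)$ for which the corresponding sets $S$ form an $h$-graph $L$ on $Y$ with $e(L)\ge4h\beta\binom{|Y|}{h}$. Take $a_1,\dots,a_{2h}$ from Lemma~\ref{lem:close}, write $B=\{z_0,\dots,z_{2h}\}$ and let
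\[
P=z_0\,a_1\,z_1\,a_2\,z_2\cdots a_{2h}\,z_{2h}.
\]
Any $k$ consecutive vertices of $P$ consist of one vertex of $B$ and $h$ consecutive vertices of $a_1\cdots a_{2h}$. Thus $P$ is a tight path of colour $c$, and it satisfies~\ref{P1}. For the same reason, each of the at least $\delta|Y|^h$ tuples $b$ in Lemma~\ref{lem:close}\ref{it:close} belongs to $\Gamma(P)$, which gives~\ref{P2}. Likewise, Lemma~\ref{lem:close}\ref{it:paths} gives~\ref{P3}, with $R(P)$ the vertex set of $a_2z_2$. This contradicts the maximality of $\cP$ and proves the claim. In particular, $|\cP|\ge|Z|/s-q$.

\medskip
\noindent\textbf{Step 2:} Arranging the paths.

Define a graph $G$ on $\cP$ by joining $P$ and $P'$ when they have the same colour and
\begin{equation}\label{eq:adjacent}
|\Gamma(P)\cap\Gamma(P')|\ge\frac{\delta^2}{8}|X|^h.
\end{equation}
Let $m=4/\delta$, which is an integer. If $m$ paths of one colour were pairwise non-adjacent, then by~\ref{P2} and inclusion--exclusion the union of their sets $\Gamma(P)\subseteq X^h$ would have size at least
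\[
\left(m\cdot\frac\delta2-\binom m2\frac{\delta^2}{8}\right)|X|^h>|X|^h,
\]
which is impossible. Hence $\alpha(G)\le qm$, and Theorem~\ref{thm:posa} partitions $\cP$ into at most $qm$ cycles of~$G$.

\medskip
\noindent\textbf{Step 3:} Joining the paths.

For each of these cycles $P_1\cdots P_\ell$, where $\ell\ge1$ and $P_{\ell+1}=P_1$, and for each $i\in[\ell]$, choose
\[
b_i\in\Gamma(P_i)\cap\Gamma(P_{i+1})
\]
disjoint from all paths in $\cP$ and from all tuples chosen earlier. There are at least $\delta^2|X|^h/8$ candidates, by~\eqref{eq:adjacent} or, if $\ell=1$, by~\ref{P2}. At most $(2h^2+h)|\cP|=hs|\cP|\le h|Z|$ vertices of $X$ have to be avoided, so~\eqref{eq:avoid} shows that a choice is always available.

Consider the cyclic sequence $P_1b_1P_2b_2\cdots P_\ell b_\ell$. Each $b_i$ has $k-1$ vertices. So any $k$ consecutive vertices lie within some $P_i$, or within $b_i$ and the last $h$ vertices of $P_i$, or within $b_i$ and the first $h$ vertices of $P_{i+1}$. In each case they form an edge in the common colour of $P_1,\dots,P_\ell$, by the choice of $b_i$. The sequence is therefore a monochromatic tight cycle. By~\ref{P3}, the same argument applies after deleting any collection of the sets $R(P_i)$.

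Let $\cC$ consist of these tight cycles together with the uncovered vertices of $Z$. Then
\[
|\cC|\le qm+qs\le 8q/\delta\le t(q),
\]
and $\{R(P):P\in\cP\}$ is a removable family of size at least $|Z|/(2k-1)-q$.
\end{proof}

\section{Closing tight paths}\label{sec:close}

It remains to prove Lemma~\ref{lem:close}. Counting gives many pairs of $(h-1)$-tuples $u,v$ with many short tight paths from $u$ to $v$. For one such pair we need a single path leading from $v$ back to $u$, and we find it inside a blow-up of a path from $u$ to $v$.

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $\delta=\beta^{2h-1}$.

\medskip
\noindent\textbf{Step 1:} Finding a blow-up.

As long as some $(h-1)$-set lies in at least one but fewer than $2\beta N$ of the remaining edges, delete those edges. In total we delete at most $2\beta N\binom N{h-1}\le3h\beta\binom Nh$ edges, so at least $2\beta\binom Nh$ edges survive. Starting from an ordered surviving edge and adding one vertex at a time along surviving edges, we see that the number of tight paths on $3h-2$ vertices in $L$ is at least
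\[
2\beta\,h!\binom Nh(2\beta N-3h)^{2h-2}\ge3\delta N^{3h-2}.
\]
Write each such path as $ubv$, where $u$ and $v$ are $(h-1)$-tuples and $b$ is an $h$-tuple. Call a pair $(u,v)$ \emph{good} if $ubv$ is a tight path in $L$ for at least $2\delta N^h$ choices of $b$. The pairs that are not good account for at most $2\delta N^{3h-2}$ paths. So the set $A$ of tight paths $ubv$ with $(u,v)$ good has size at least $\delta N^{3h-2}$.

By Theorem~\ref{thm:erdos}, there are vertex sets $V_1,\dots,V_{3h-2}$ of size $2h$ whose product lies in $A$. They are pairwise disjoint, because no member of $A$ repeats a vertex. Furthermore,
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{it:edge} any choice of one vertex from each of $h$ consecutive sets $V_i,\dots,V_{i+h-1}$ is an edge of $L$;
\item\label{it:good} $(u,v)$ is good whenever $u\in V_1\times\dots\times V_{h-1}$ and $v\in V_{2h}\times\dots\times V_{3h-2}$.
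\end{enumerate}

\noindent\textbf{Step 2:} Walking back.

For $i\in[2h-1]$, say that a tuple $y=(y_0,\dots,y_{h-1})$ has \emph{type $i$} if each $y_j$ lies in $V_\ell$, where $\ell$ is the unique member of $\{i,\dots,i+h-1\}$ with $\ell\equiv j\pmod h$. By~\ref{it:edge}, such a tuple is an edge of~$L$.

The conditions defining types $i$ and $i+1$ differ in just one coordinate, where $V_i$ is replaced by $V_{i+h}$. Hence, if the types of two disjoint tuples $y$ and $y'$ differ by at most one, then every tuple $(y'_0,\dots,y'_{j-1},y_j,\dots,y_{h-1})$ has the type of $y$ or that of $y'$, and so is an edge. This says precisely that $yy'$ is a tight path.

Since each $V_i$ has $2h$ vertices, we can choose disjoint tuples $a_1,a_2,a_3,\dots,a_{2h}$ of types
\[
2h-1,\quad 2h-1,\quad 2h-2,\quad\dots,\quad 1,
\]
respectively. For example, when $h=3$, the path $Q=a_1\cdots a_{2h}$ visits the sets $V_\ell$ in the order
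\[
6,7,5,\quad 6,7,5,\quad 6,4,5,\quad 3,4,5,\quad 3,4,2,\quad 3,1,2.
\]
Neighbouring types differ by at most one, whether or not $a_2$ is omitted. This proves~\ref{it:paths}.

Type $2h-1$ means membership of $V_{2h}\times\dots\times V_{3h-2}\times V_{2h-1}$, and type $1$ means membership of $V_h\times V_1\times\dots\times V_{h-1}$. So if $v$ consists of the first $h-1$ vertices of $Q$ and $u$ of the last $h-1$, then $(u,v)$ is good by~\ref{it:good}. Of the at least $2\delta N^h$ tuples $b$ for which $ubv$ is a tight path, at most $2h^3N^{h-1}\le\delta N^h$ meet $Q$. For each of the others, $Qb$ is a tight cycle. This proves~\ref{it:close}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The exponent in Theorem~\ref{thm:main} is essentially a product of three factors. Passing to a common link costs about $2k$, counting paths in that link costs about $2k$, and the product colouring costs $k$. Theorem~\ref{thm:erdos} affects only how large $n$ must be, and not the number of cycles.

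At least $r$ cycles may be needed for every $k$ (see~\cite{BL}), and for $k=2$ the result of Li and Wang~\cite{LW} rules out a bound that is linear in $r$. A natural next step would be to make the degree of the polynomial independent of the uniformity.

\begin{question}
Is there an absolute constant $C$ such that, for all $k\ge3$, $r\in\N$ and sufficiently large $n$, every $r$-edge-coloured $K_n^{(k)}$ has a partition into $O_k(r^C)$ monochromatic tight cycles?
\end{question}

\begin{thebibliography}{99}

\bibitem{Allen} P.~Allen, Covering two-edge-coloured complete graphs with two disjoint monochromatic cycles, \emph{Combin. Probab. Comput.} 17 (2008), 471--486.

\bibitem{ABCM} P.~Allen, J.~B\"ottcher, O.~Cooley and R.~Mycroft, Tight cycles and regular slices in dense hypergraphs, \emph{J. Combin. Theory Ser. A} 149 (2017), 30--100.

\bibitem{BL} D.~Bandyopadhyay and A.~Lo, Polynomial bounds for monochromatic tight cycle partition in $r$-edge-coloured $K_n^{(k)}$, \emph{Electron. J. Combin.} 32 (2025), P1.50.

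\bibitem{BT} S.~Bessy and S.~Thomass\'e, Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010), 176--180.

\bibitem{BCFPS} S.~Bustamante, J.~Corsten, N.~Frankl, A.~Pokrovskiy and J.~Skokan, Partitioning edge-colored hypergraphs into few monochromatic tight cycles, \emph{SIAM J. Discrete Math.} 34 (2020), 1460--1471.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov, Ramsey numbers of sparse hypergraphs, \emph{Random Structures Algorithms} 35 (2009), 1--14.

\bibitem{Erd} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{EGP} P.~Erd\H{o}s, A.~Gy\'arf\'as and L.~Pyber, Vertex coverings by monochromatic cycles and trees, \emph{J. Combin. Theory Ser. B} 51 (1991), 90--95.

\bibitem{Gya} A.~Gy\'arf\'as, Vertex covers by monochromatic pieces -- a survey of results and problems, \emph{Discrete Math.} 339 (2016), 1970--1977.

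\bibitem{GRSS} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, An improved bound for the monochromatic cycle partition number, \emph{J. Combin. Theory Ser. B} 96 (2006), 855--873.

\bibitem{GS} A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, Monochromatic path and cycle partitions in hypergraphs, \emph{Electron. J. Combin.} 20(1) (2013), P18.

\bibitem{Lang} R.~Lang, Tiling dense hypergraphs, arXiv:2308.12281.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, Blowing up Dirac's theorem, arXiv:2412.19912.

\bibitem{LW} H.~Li and L.~Wang, Superlinear lower bounds for monochromatic path partitions, arXiv:2608.09895.

\bibitem{LRS} T.~\L uczak, V.~R\"odl and E.~Szemer\'edi, Partitioning two-coloured complete graphs into two monochromatic cycles, \emph{Combin. Probab. Comput.} 7 (1998), 423--436.

\bibitem{Pok} A.~Pokrovskiy, Partitioning edge-coloured complete graphs into monochromatic cycles and paths, \emph{J. Combin. Theory Ser. B} 106 (2014), 70--97.

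\bibitem{PRRS} J.~Polcyn, C.~Reiher, V.~R\"odl and B.~Sch\"ulke, On Hamiltonian cycles in hypergraphs with dense link graphs, \emph{J. Combin. Theory Ser. B} 150 (2021), 17--75.

\bibitem{Posa} L.~P\'osa, On the circuits of finite graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 355--361.

\bibitem{Sar} G.~N.~S\'ark\"ozy, Improved monochromatic loose cycle partitions in hypergraphs, \emph{Discrete Math.} 334 (2014), 52--62.

\end{thebibliography}
\end{document}
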